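# Optimal Geodesic Distance Estimation on Smooth Manifolds with Unknown Latent Positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of geodesic distances among $n$ random points on an unknown $d$-dimensional Riemannian manifold. Each pair of points yields one noisy measurement, such as an edge of a random geometric graph. The best known uniform error is $n^{-2/(d+5)}$ up to logarithmic factors, and the optimal rate has been open. We show that, on every smooth closed manifold, the optimal error is of order $\sqrt{\log n/(sn)}$, where $sn$ is the order of the average degree. The exponent does not depend on the dimension. The rate is attained in polynomial time for any known monotone Lipschitz link that is bi-Lipschitz near zero. Our algorithm uses Borda counts as coordinates and fits block-wise polynomials to the distance function. If only a curvature bound is assumed, we improve the upper bound to $n^{-2/(d+2)}$ and the lower bound from $n^{-6/(d+2)}$ to $n^{-4/(d+4)}\vee n^{-1/2}$. In that larger class we obtain the exact minimax rate for surfaces, and in all dimensions for sufficiently sparse graphs.

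*Keywords:* Random geometric graph, manifold learning, latent positions, block-wise polynomial, minimax rate.

## 1. Introduction

Pairwise measurements with a hidden geometry appear in social networks, sensor localization, and travel-time imaging. In a network, for example, two individuals are more likely to be linked when they are close in an unobserved space. Neither the space nor the positions in it are available, and a single measurement says little about the corresponding distance.

Accurate recovery therefore requires pooling many pairs. Existing methods average over pairs whose distances are nearly equal. Such pairs become scarce as the dimension grows, and the resulting exponents decay like $1/d$.

We work in the model
$$
\mathbb E(Y_{ij}\mid X_1,\dots,X_n)=s\,p\big(\rho(X_i,X_j)\big),\qquad 1\le i<j\le n. \tag{1}
$$
Here $\rho$ is the geodesic distance of an *unknown* $d$-dimensional manifold, the $X_i$ are *unknown* i.i.d. points on it, $p$ is a monotone link, and $s\in(0,1]$ is a sparsity parameter. The goal is to estimate all $\rho_{ij}=\rho(X_i,X_j)$ under the loss
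$$
\mathrm{Err}(\hat\rho)=\max_{i,j}|\hat\rho_{ij}-\rho_{ij}|.
$$

### 1.1 Our contributions

We index manifolds by an integer smoothness $\alpha\ge2$, where $\alpha=2$ means bounded curvature. Define
$$
\mathrm{Rate}(n)=\Big(\frac{\log n}{sn}\Big)^{1/2}\vee\Big(\frac{\log n}{sn^2}\Big)^{\frac{\alpha}{2\alpha+2d}}. \tag{2}
$$

| | Smoothness | Link | Upper bound | Lower bound |
|---|---|---|---|---|
| Fefferman et al. (2025) | $\alpha=2$ | unknown | $n^{-1/(2d+2)}$ | none |
| Huang et al. (2025) | $\alpha=2$ | known | $n^{-1/(d+2)}$ | $n^{-6/(d+2)}$ |
| Huang et al. (2026a) | $\alpha=2$ | known or unknown | $n^{-2/(d+5)}$ | none |
| **Ours** | $\alpha=2$ | known\* | $n^{-2/(d+2)}$ | $n^{-4/(d+4)}\vee n^{-1/2}$ |
| **Ours** | $\alpha\ge d$ | known\* | $n^{-1/2}$ | $n^{-1/2}$ |

*Table 1: Rates on manifolds for $s=1$, without logarithmic factors. \*An unknown link is allowed if it is smooth.*

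First, we give a polynomial-time estimator with error $O(\mathrm{Rate}(n))$. For a known link, this improves on the best previous bound in every dimension and at every sparsity level, even when $\alpha=2$.

Second, we prove that the first term of (2) is a lower bound on every manifold, even one disclosed to the statistician. Every smooth closed manifold belongs to a class with $\alpha=d$, where the first term dominates. This determines the optimal rate on smooth manifolds, including the logarithm.

Third, we prove a minimax lower bound $(sn^2)^{-\alpha/(2\alpha+d)}$. Some smoothness beyond bounded curvature is therefore necessary for a uniform dimension-free rate.

Lastly, we extend the upper bound to unknown smooth links. Two cases are not settled: our bounds do not match for dense graphs with $\alpha<d$, and we do not treat links that are both unknown and nonsmooth.

### 1.2 Related work

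**Distance denoising on manifolds.** Fefferman et al. (2020) reconstruct a manifold from distances with additive noise, and Huang et al. (2024) from a random geometric graph. Table 1 lists the subsequent rates. The closest work is Huang et al. (2026a), which averages over thin rings and beats the sample spacing $n^{-1/d}$ when $d>5$. Huang et al. (2026b) treat general metric measure spaces. The lower bound of Huang et al. (2025) uses manifolds that change with $n$, so it is consistent with our dimension-free rate.

We borrow several devices from this literature. Nearly orthogonal clusters, whose edge densities give bi-Lipschitz coordinates, come from Huang et al. (2024, 2025). Recovering long distances by shortest paths and short distances by subtraction follows Huang et al. (2025, 2026a). Calibrating an unknown link along geodesics is due to Fefferman et al. (2025). Our initialization uses an inner-product proximity measure, as do Zhang et al. (2017) and Fefferman et al. (2025).

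**Smooth arrays with unknown permutations.** Our starting point is Lee and Wang (2021). They estimate a permuted smooth tensor by sorting its indices with Borda counts and then fitting block-wise polynomials, in place of the constant blocks used for graphons (Gao et al., 2015). Their error splits into a nonparametric term and a term for locating the indices, and the latter dominates beyond a critical smoothness. We carry this idea to latent manifolds. The new difficulty is that, for a nonsmooth link, Borda counts of the data are not smooth coordinates. We overcome it with an iteration that corrects the coordinates and the polynomials together.

**Known latent spaces and observed coordinates.** Araya and De Castro (2019) and Arias-Castro et al. (2021) estimate latent distances in spherical and Euclidean models. Aamari and Levrard (2019) use local polynomials to estimate a submanifold from observed ambient coordinates. Model (1) supplies neither the space nor any coordinates.

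### 1.3 Notation and organization

Constants $c,C>0$ depend only on the model parameters $(d,\alpha,L)$, unless stated otherwise. We write $B(x,t)$ for a geodesic ball and $|\cdot|$ for the Euclidean norm or a cardinality. For a finite set $S$ of pairs, $\|\theta\|_S^2=|S|^{-1}\sum_{(i,j)\in S}\theta_{ij}^2$, with inner product $\langle\cdot,\cdot\rangle_S$. For a cube $\Delta$, the concentric cube with $\lambda$ times its side is $\lambda\Delta$. All fitted polynomials have degree less than $\alpha$.

Section 2 defines the model, and Section 3 develops the approximation. Section 4 states the rates, Section 5 gives the algorithm, and Section 6 concludes. Proofs are in the Appendix.

## 2. Smooth manifold model with unknown positions

Fix integers $d,\alpha\ge2$ and a number $L\ge1$.

**Definition 1** ($\alpha$-smooth manifolds). The class $\mathcal M(\alpha,L)$ consists of pairs $(M,\mu)$ with the following properties.

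- $M$ is a compact connected smooth $d$-dimensional Riemannian manifold without boundary. Its diameter is at most $L$ and its injectivity radius is at least $1/L$.
- Its curvature tensor satisfies $|\nabla^k\mathrm{Rm}|\le L$ for $0\le k\le\alpha-2$.
- $\mu$ is a probability measure with $\mu(B(x,t))\ge t^d/L$ for all $x\in M$ and $t\le1/L$.

The measure need not have a density. The link $p:[0,\infty)\to[-L,L]$ is monotone and $L$-Lipschitz, and satisfies $|p(t)-p(t')|\ge|t-t'|/L$ on $[0,1/L]$. For $\alpha=2$, these are the geometric and link assumptions of Huang et al. (2025, 2026a). Changing the sign of $Y$ if necessary, we take $p$ nondecreasing.

The points $X_i$ are i.i.d. from $\mu$. Given the points, the variables $Y_{ij}=Y_{ji}$, $i<j$, are independent and satisfy (1) and
$$
\mathbb E(|Y_{ij}|^k\mid X)\le s\,k!\,(3L)^k,\qquad k\ge2. \tag{3}
$$
The estimator knows $(d,\alpha,L,s)$ and, except in Section 5.3, the link $p$.

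**Example 1** (Random geometric graphs). Take $Y_{ij}\sim\mathrm{Bernoulli}(s\,p(\rho_{ij}))$.

**Example 2** (Incomplete noisy distances). With probability $s$, let $Y_{ij}$ be $\rho_{ij}$ plus standard Gaussian noise. Otherwise let $Y_{ij}=0$.

## 3. Block-wise distance approximation

### 3.1 Borda count charts

A Borda count is the average of a row of an array. Averaging distances over $d$ suitably placed groups gives $d$ counts, which serve as coordinates.

Given $r>0$, call $(y_1,\dots,y_d)$ a *$\kappa$-frame at $o\in M$* if
$$
|\rho(o,y_l)-r|\le\kappa r\quad\text{and}\quad|\rho(y_l,y_k)-\sqrt2\,r|\le\kappa r\quad\text{for all }l\ne k. \tag{4}
$$

**Lemma 1** (Borda count charts). *There are positive constants $\kappa\le1/20$, $r\le1/(20L^2)$ and $r_1\le\kappa r$ such that the following hold throughout $\mathcal M(\alpha,L)$.*

*(a) Every point has a $\kappa$-frame.*

*(b) Let $(y_l)$ be a $3\kappa$-frame at $o$, and let $\nu_l$ be a probability measure on $B(y_l,r_1)$. Then*
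$$
\Phi(x)=\Big(\int\rho(x,y)\,d\nu_l(y)\Big)_{l\le d}
$$
*is a $2$-bi-Lipschitz diffeomorphism from $B(o,r_1)$ onto its image. The image contains the ball of radius $r_1/2$ about $\Phi(o)$.*

*(c) If $\Phi,\Phi'$ are such charts at $o,o'$ and $\rho(o,o')\in[r/4,11r]$, then*
$$
D(x,x')=\rho\big(\Phi^{-1}(x),\Phi'^{-1}(x')\big)
$$
*has all derivatives of order at most $\alpha$ bounded by $C$.*

### 3.2 Block-wise polynomial approximation

We can evaluate a polynomial only at an estimate $z$ of the true coordinate $x$. On a small patch, most of the resulting error is a sum of two terms, one for each endpoint.

**Proposition 1** (Approximation with vertex effects). *In the setting of Lemma 1(c), let $B,B'$ be the balls of radius $6\varepsilon<r_1/2$ about $\Phi(o),\Phi'(o')$. There are vectors $w,w'$ of norm at most $C$ with the following property. For any cubes $\Delta,\Delta'$ of side $h$ with $2\Delta\subset B$ and $2\Delta'\subset B'$, there is a polynomial $f^*_{\Delta,\Delta'}$ such that*
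$$
\begin{aligned}
&\big|D(x,x')-f^*_{\Delta,\Delta'}(z,z')-\langle w,x-z\rangle-\langle w',x'-z'\rangle\big|\\
&\qquad\le C\big(h^\alpha+\varepsilon|x-z|+\varepsilon|x'-z'|\big)
\end{aligned}
$$
*for all $x\in B$, $x'\in B'$, $z\in2\Delta$ and $z'\in2\Delta'$. The constant does not depend on $\varepsilon$ or $h$.*

Thus one free parameter per vertex reduces a coordinate error $e$ to an approximation error $C\varepsilon e$. These parameters are shared by all blocks of a pair of patches, so each is informed by order $sn$ measurements.

## 4. Statistical limits

**Theorem 1** (Estimation error). *There is an estimator, computable in time $n^{O(d)}$, such that for every $(M,\mu)\in\mathcal M(\alpha,L)$, $n\ge3$ and $s\in(0,1]$,*
$$
\mathbb P\big(\mathrm{Err}(\hat\rho)\le C\,\mathrm{Rate}(n)\big)\ge1-n^{-2}.
$$

Time counts arithmetic operations and evaluations of $p$ and its primitive. The first term of (2) is the cost of locating the vertices. The second is the cost of learning an $\alpha$-smooth function of $2d$ variables from $sn^2$ measurements.

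Lower bounds require nondegenerate noise. For them, assume that $Y_{ij}$ has conditional law $\mathbb Q_{\rho_{ij}}$, where
$$
\mathrm{KL}(\mathbb Q_t\,\|\,\mathbb Q_{t'})\le L_1s\,(t-t')^2. \tag{5}
$$
This holds in Example 2, and in Example 1 when $p$ is bounded away from $0$ and $1$.

**Theorem 2** (Lower bounds). *Assume (5) and $sn\ge\log n$. There is $c>0$, depending also on $L_1$, such that the following hold for all large $n$.*

*(a) For every $(M,\mu)\in\mathcal M(\alpha,L)$ and every estimator, even one that knows $(M,\mu)$,*
$$
\mathbb P\Big(\mathrm{Err}(\hat\rho)\ge c\sqrt{\log n/(sn)}\Big)\ge0.9.
$$

*(b) If $L$ exceeds a constant depending on $(d,\alpha)$, then*
$$
\inf_{\hat\rho}\ \sup_{\mathcal M(\alpha,L)}\mathbb P\Big(\mathrm{Err}(\hat\rho)\ge c\,(sn^2)^{-\frac{\alpha}{2\alpha+d}}\Big)\ge\frac13.
$$

By compactness, any smooth closed connected manifold with a lower regular measure lies in $\mathcal M(d,L)$ for some $L$. Theorems 1 and 2(a) therefore give our main conclusion.

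**Corollary 1** (Optimal rate on smooth manifolds). *Fix a smooth closed connected manifold of dimension $d\ge2$, and a probability measure satisfying the lower mass condition of Definition 1. Under (5), and for $sn\ge\log n$, the optimal order of $\mathrm{Err}$ is $\sqrt{\log n/(sn)}$. A polynomial-time estimator attains it, given only $d$, $s$, $p$ and a sufficiently large $L$.*

**Remark 1** (Phase transition). The first term of (2) dominates exactly when $sn\le n^{\alpha/d}\log n$. In this range the minimax rate over $\mathcal M(\alpha,L)$ is determined up to constants. Under bounded curvature alone, this covers all surfaces, and all dimensions when $\log n\le sn\le n^{2/d}\log n$. For $s=1$, the rate $\sqrt{\log n/n}$ is uniformly attainable if $\alpha\ge d$ and unattainable if $\alpha<d/2$.

## 5. Polynomial-time algorithm

### 5.1 Iterated Borda count algorithm

Let $u:\mathbb R\to\mathbb R$ be the continuous function that equals $p$ on $[0,1/L]$ and has slope one elsewhere. To *fit* a family of arrays on a set $S$ of pairs means to minimize
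$$
\ell(\theta)=\frac1{|S|}\sum_{(i,j)\in S}\Big(\int_0^{\theta_{ij}}u(t)\,dt-\frac{\theta_{ij}Y_{ij}}s\Big), \tag{6}
$$
to within $n^{-4}$, over the members of the family with entries in $[-2L,2L]$. This is the convex matching loss of Auer et al. (1996).

One round takes disjoint vertex sets $W,R,T$ with $|W|=|R|=m$, a number $e$, and a pilot estimate $\tilde\rho$ on $W\cup R$ with error at most $e$. It returns estimates on $T$. Let $\varepsilon,c_1$ be small constants and $k_0$ a large integer, all chosen in the proof. Set
$$
\zeta=\varepsilon e,\qquad h=\zeta^{1/\alpha}.
$$
Distance estimates are always taken symmetric, nonnegative and zero on the diagonal. If a selection below is impossible, the round returns zero.

**1. Scoring stage.** Choose a maximal set of centers $\{j_a\}\subset W$ with mutual pilot distances at least $\varepsilon$. Assign each vertex of $W$ to a nearest center, which gives patches $W_a$. For each $a$, choose patches $b(a,1),\dots,b(a,d)$ whose centers satisfy (4) at $j_a$, with $\tilde\rho$ and $2\kappa$ in place of $\rho$ and $\kappa$. The Borda count of vertex $i$ in chart $a$, computed from an array $\theta$, is
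$$
\Big(\frac1{|W_{b(a,l)}|}\sum_{j\in W_{b(a,l)}}\theta_{ij}\Big)_{l\le d}. \tag{7}
$$
When $\tilde\rho_{ij_a}\le20\varepsilon$, let $z_i^a$ be (7) with $\theta=\tilde\rho$.

Tile $\mathbb R^d$ by cubes of side $h$. Let $\Omega_a$ be the set of cubes that meet the ball of radius $5\varepsilon$ about $z^a_{j_a}$. A vertex $j\in W_a$ always uses chart $a$, and $\Delta(j)$ denotes the cube containing $z_j^a$. We omit the chart superscript when it is clear.

**2. Global correction stage.** For each $a$ and $l$, fit on $W_a\times W_{b(a,l)}$ the family
$$
\theta_{ij}=f_{\Delta(i),\Delta(j)}(z_i,z_j)+v_i+v'_j,
$$
where the $f$ are arbitrary polynomials and the $v_i,v'_j$ are arbitrary numbers. For $i\in W_a$, let $\bar z_i$ be the count (7) of the fitted arrays, with each coordinate clipped to within $e$ of that of $z_i$.

**3. Local correction stage.** Divide each $\Delta\in\Omega_a$ into $k_0^d$ equal subcubes. For each subcube, select $q=\lceil c_1mh^d\rceil$ vertices $i\in R$ with $z_i^a$ in it. Call the union $Q_{a,\Delta}$. For each $l$, fit on $Q_{a,\Delta}\times W_{b(a,l)}$ the family
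$$
\theta_{ij}=f_{\Delta(j)}(z_i^a,\bar z_j)+v_i.
$$
Define $\bar z_i^a$ for $i\in Q_{a,\Delta}$ from these fits as in Stage 2.

**4. Polynomial approximation stage.** Call $(a,b)$ *admissible* if $\tilde\rho_{j_aj_b}\in[r/2,10r]$. For each admissible pair and all $\Delta\in\Omega_a$, $\Delta'\in\Omega_b$, fit on $Q_{a,\Delta}\times Q_{b,\Delta'}$ a single polynomial, $\theta_{ij}=f(\bar z_i^a,\bar z_j^b)$.

Let $G$ be the set of *virtual points* $(a,z)$, where $z\in\zeta\mathbb Z^d$ lies in a cube of $\Omega_a$. The fitted polynomials estimate the distances between virtual points of admissible charts. Extend these to estimates $\hat\rho$ on all of $G\times G$ by the shortest-path procedure of Lemma 4.

**5. Localization stage.** For $j\in W_a$, let $g_j$ be the virtual point of chart $a$ nearest to $\bar z_j$. For each $i\in T$, fit on $\{i\}\times W$ the finite family
$$
\theta^g_{ij}=p\big(\hat\rho(g,g_j)\big),\qquad g\in G,
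$$
with the identity in place of $u$ in (6). Let $\hat g_i$ be the selected point. Return $\hat\rho_{ii'}=\hat\rho(\hat g_i,\hat g_{i'})$.

### 5.2 Accuracy guarantees

Define
$$
N(e)=\frac{\log n}{se^2}+\Big(\frac{\log n}s\Big)^{1/2}e^{-1-d/\alpha}+e^{-d/\alpha}\log n.
$$

**Proposition 2** (One round halves the error). *There are constants $e_0,C_0$ with the following property. Let $e\le e_0$ and $m\ge C_0N(e)$, and let $W,R,T$ be deterministic. Suppose the pilot uses no pair inside $W\cup R\cup T$. Outside an event of probability $n^{-5}$, if the pilot has error at most $e$ on $W\cup R$, then the output has error at most $e/2$ on $T$.*

**Proposition 3** (Initialization). *Let $A_1,\dots,A_4$ be disjoint deterministic vertex sets of size $\lfloor n/20\rfloor$. If $sn\ge C\log n$, a polynomial-time procedure estimates all distances among the remaining vertices to within $e_0$, with probability at least $1-n^{-5}$. It uses only pairs that meet $A_1\cup\dots\cup A_4$.*

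The estimator of Theorem 1 starts from Proposition 3 and runs $O(\log n)$ rounds on fresh vertex sets of geometrically increasing size.

### 5.3 Relaxation of the known link

If $p$ is unknown, distances are identifiable only up to scale. For a smooth link, the Borda counts of the data already estimate smooth coordinates, and no iteration is needed.

**Theorem 3** (Unknown smooth link). *Suppose the nondecreasing link $p$ is unknown, and its first $\alpha$ derivatives on $[0,1/L]$ are bounded by $L$. There is an estimator, computable in time $n^{O(d)}$, such that throughout $\mathcal M(\alpha,L)$, with probability at least $1-n^{-2}$,*
$$
\max_{i,j}\Big|\hat\rho_{ij}-\frac{\rho_{ij}}{\operatorname{diam}M}\Big|\le C\,\mathrm{Rate}(n).
$$

## 6. Conclusion and discussions

Geodesic distances on a smooth manifold can be recovered at the rate $\sqrt{\log n/(sn)}$, and no faster. Not knowing the manifold costs only a constant factor. That constant grows quickly with $d$, and we have not tried to optimize it or the running time.

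Two questions remain. For dense graphs with $\alpha<d$, the minimax exponent lies between $\alpha/(\alpha+d)$ and $\min\{1/2,\,2\alpha/(2\alpha+d)\}$. We fit a generic function of $2d$ variables, although the metric depends on only $d$, and a tomographic method might exploit this. For a link that is unknown and merely bi-Lipschitz, the bound of Huang et al. (2026a) remains the best we know.

# Appendix

Appendix A proves the main results, using the lemmas of Appendix B.

Write $P_{ij}=p(\rho_{ij})$ and $\xi_{ij}=Y_{ij}/s-P_{ij}$. We use two standard facts. First, by (3) and Bernstein's inequality, fixed weights $\omega$ on distinct pairs satisfy
$$
\Big|\sum\omega_{ij}\xi_{ij}\Big|\le C\Big(\|\omega\|_2\sqrt{x/s}+\|\omega\|_\infty\,x/s\Big) \tag{8}
$$
with conditional probability at least $1-2\exp(-x)$.

Second, fix a set of $m$ vertices. With probability at least $1-n^{-10}$,
$$
\text{every ball of radius }t\in\big[(C\log n/m)^{1/d},\,1/L\big]\text{ contains at least }cmt^d\text{ of their points.} \tag{9}
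$$
This follows from Chernoff's bound and a union bound over nets at dyadic radii. The lower mass condition provides $t$-nets of size at most $Ct^{-d}$.

## A. Proofs of main theorems

### A.1 Proofs of Lemma 1 and Proposition 1

We choose $\kappa$ small in terms of $d$, then $r$, and then $r_1$.

(a) By Rauch comparison, for small $r$ the map $\exp_o$ is $(1+\kappa/2)$-bi-Lipschitz on the ball of radius $2r$. The images of $d$ orthogonal vectors of length $r$ form a $\kappa$-frame.

(b) For a $3\kappa$-frame, the vectors $\exp_o^{-1}y_l$ have lengths $r(1+O(\kappa))$ and mutual distances $\sqrt2r(1+O(\kappa))$. Their directions are therefore orthonormal up to $O(\kappa)$. These directions are the negative gradients of $\rho(\cdot,y_l)$ at $o$.

By the Hessian bound in Lemma 2(a), moving both arguments by at most $r_1$ changes these gradients by at most $Cr_1$, after parallel transport. By the Jacobi equation, $d\exp_o$ differs from radial parallel transport by at most $Cr_1^2$ on the ball of radius $r_1$. Hence, on this ball, the Jacobian of $\Phi\circ\exp_o$ is within $1/4$ of a fixed orthogonal matrix. Such a map changes distances by a factor in $[3/4,5/4]$, and its image contains the ball of radius $3r_1/4$ about $\Phi(o)$.

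(c) Take normal coordinates centered at any point of $B(o,r_1)\times B(o',r_1)$. Lemma 2(a) and polarization bound all partial derivatives of $\rho,\Phi,\Phi'$ at the origin, up to order $\alpha$. By (b), the differentials of $\Phi,\Phi'$ have bounded inverses. The inverse function theorem and the chain rule give (c). ∎

For Proposition 1, let $f^*_{\Delta,\Delta'}$ be the Taylor polynomial of $D$ at the center of $\Delta\times\Delta'$. It is within $Ch^\alpha$ of $D$ on $2\Delta\times2\Delta'$. Put $(w,w')=\nabla D(\Phi(o),\Phi'(o'))$. On the convex set $B\times B'$ we have $|\nabla D-(w,w')|\le C\varepsilon$. Integrating from $(z,z')$ to $(x,x')$ finishes the proof. ∎

### A.2 Proof of Proposition 2

In this proof, the constants $c,C,c_1,k_0$ **do not depend on $\varepsilon$**. We choose $\varepsilon$ small, and then $e_0$ small and $C_0$ large in terms of $\varepsilon$.

Since $\alpha\ge2$, both $h$ and $e/h$ tend to zero with $e_0$. We may therefore assume that $e\le h/(8k_0)$ and that $h/\varepsilon$ is as small as needed. For large $C_0$, the condition $m\ge C_0N(e)$ gives
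$$
\frac{\log n}{s\,\varepsilon^{2d}}\Big(\frac1m+\frac1{m^2h^{2d}}\Big)\le\zeta^2, \tag{10}
$$
and makes $mh^d/\log n$ as large as needed. We work on the event that (9) holds for $W$ and $R$ and that the pilot error is at most $e$.

Stages 2, 3, 4 and 5 use pairs in $W\times W$, $R\times W$, $R\times R$ and $T\times W$, respectively. Given $X$, the pilot and the earlier stages, each fit thus has a fixed family and fresh observations. There are at most $Cn^2$ fits, so Lemma 3 applies to all of them outside an event of probability $Cn^{-8}$.

*Stage 1.* Let $o_a=X_{j_a}$. The points of $W_a$ lie within $\varepsilon+e$ of $o_a$, and $W_a$ contains every vertex of $W$ whose point lies in $B(o_a,\varepsilon/3)$. By (9), $|W_a|\ge c\varepsilon^dm$, and the balls $B(o_a,2\varepsilon)$ cover $M$.

Moving a $\kappa$-frame to nearby centers shows that the patches $b(a,l)$ exist. Their centers form a true $3\kappa$-frame at $o_a$. Let $\Phi_a$ be the chart of Lemma 1, with $\nu_l$ the empirical measure of $W_{b(a,l)}$. Put $x_i^a=\Phi_a(X_i)$. This is exactly the count (7) of the true distances, so
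$$
|z_i^a-x_i^a|_\infty\le e.
$$
In particular, the clipping in Stages 2 and 3 cannot increase a coordinate error. It also keeps $\bar z_i$ in the double of the cube containing $z_i$.

The cubes of $\Omega_a$ cover the ball of radius $4.5\varepsilon$ about $\Phi_a(o_a)$, and hence cover $\Phi_a(B(o_a,2\varepsilon))$. Their doubles lie in the ball of radius $6\varepsilon$, whose preimage lies in $B(o_a,12\varepsilon)$.

All pairs fitted in Stages 2–4 have distances in $[r/4,11r]$, where $p=u$. The comparison arrays used below are within $Ce$ of the true distances in every entry, so they satisfy the box constraint.

*Stage 2.* Take $f=f^*$, $v_i=\langle w,x_i-z_i\rangle$ and $v'_j=\langle w',x_j-z_j\rangle$. By Proposition 1, this member of the family has entrywise error at most $C(h^\alpha+\varepsilon e)\le C\zeta$. The family has dimension at most $C(h^{-2d}+m)$, and $|S|\ge c\varepsilon^{2d}m^2$. Lemma 3 and (10) give $\|\hat\theta-\rho\|_S\le C\zeta$. By Jensen's inequality,
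$$
\frac1{|W_a|}\sum_{i\in W_a}|\bar z_i-x_i|^2\le C\zeta^2\qquad\text{for every }a. \tag{11}
$$

*Stage 3.* Consider the ball of radius $h/(8k_0)$ about the preimage of the center of a subcube. Every vertex of $R$ in this ball has $z_i^a$ in the subcube. By (9), the sets $Q=Q_{a,\Delta}$ exist if $c_1$ is small in terms of $k_0$.

Take $f=f^*$ and $v_i=\langle w,x_i-z_i\rangle$. By Proposition 1, the error at $(i,j)$ is at most $C(\zeta+|\bar z_j-x_j|)$. By (11), its root mean square is at most $C\zeta$. The dimension is at most $Ch^{-d}+|Q|$, while $|S|\ge c\varepsilon^dm|Q|$ and $|Q|\ge cmh^d$. Lemma 3, (10) and Jensen's inequality give
$$
\frac1{|Q_{a,\Delta}|}\sum_{i\in Q_{a,\Delta}}|\bar z_i^a-x_i^a|^2\le C\zeta^2\qquad\text{for every }a\text{ and }\Delta\in\Omega_a. \tag{12}
$$

*Stage 4.* By Proposition 1 and (12), the polynomial $f^*=f^*_{\Delta,\Delta'}$ approximates the distances on $S=Q_{a,\Delta}\times Q_{b,\Delta'}$ with root mean square error at most $C\zeta$. The dimension is bounded, and $|S|\ge cm^2h^{2d}$. Lemma 3 and (10) give $\|\hat f-f^*\|_S\le C\zeta$, where the polynomials are evaluated at $(\bar z_i,\bar z_j)$.

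Let $f=\hat f-f^*$ and $H=\sup_{\Delta\times\Delta'}|f|$. Equivalence of norms on polynomials gives $|\nabla f|\le CH/h$ on $2\Delta\times2\Delta'$. The supremum $H$ is attained on the closure of some product of two subcubes. The $q^2$ design points selected for that product lie within $Ch/k_0$ of the maximizer. For a large constant $k_0$, all of them satisfy $|f|\ge H/2$. They form a fraction $k_0^{-2d}$ of $S$, so
$$
H\le2k_0^d\|f\|_S\le C\zeta.
$$
Thus $\hat f$ is within $C\zeta$ of $D$ on all of $\Delta\times\Delta'$.

Give the virtual point $g=(a,z)$ the location $y_g=\Phi_a^{-1}(z)$. These locations are $C\zeta$-dense in $M$. Any two at a distance in $[3r/4,9r]$ belong to admissible charts. Lemma 4 with $t=r$ yields
$$
\max_{g,g'\in G}|\hat\rho(g,g')-\rho(y_g,y_{g'})|\le C\zeta. \tag{13}
$$

*Stage 5.* We have $\rho(y_{g_j},X_j)\le C(\zeta+|\bar z_j-x_j|)$. For $y\in M$, let $F(y)=(p(\rho(y,X_j)))_{j\in W}$. By (11) and (13),
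$$
\|\theta^g-F(y_g)\|_S\le C\zeta\qquad\text{for all }g\in G.
$$
Since the virtual points are $C\zeta$-dense, some $\theta^g$ is within $C\zeta$ of the true mean $F(X_i)$. Also $|G|\le C\zeta^{-d}\le n^d$, by (10). Lemma 3 now gives $\|F(y_{\hat g_i})-F(X_i)\|_S\le C\zeta$.

Lemma 2(b) and (9) give $\|F(y)-F(y')\|_S\ge c\rho(y,y')$ for all $y,y'$. Hence $\rho(y_{\hat g_i},X_i)\le C\zeta$ for every $i\in T$. By (13), the output error is at most $C\zeta=C\varepsilon e$. Choose $\varepsilon\le1/(2C)$. ∎

### A.3 Proof of Proposition 3

Let $m=\lfloor n/20\rfloor$, and let $\delta$ be a small constant. Constants $c,C$ in this proof do not depend on $\delta$, and $sn/\log n$ is large in terms of $\delta$.

*A low-rank estimate.* Moving the points of $A_1$ to a net shows that, on $A_1\times A_2$, the matrix $P$ is entrywise within $\delta$ of a matrix $P'$ of rank at most $k=\lceil C\delta^{-d}\rceil$. Apply the subexponential matrix Bernstein inequality (Tropp, 2012, Theorem 6.2), with variance $Cm/s$ and scale $C/s$. With probability at least $1-n^{-10}$, the noise on this block satisfies
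$$
\|\xi\|_{\rm op}\le C\big(\sqrt{m\log n/s}+\log n/s\big)\le\delta m/\sqrt k.
$$
The best rank-$k$ approximation $F'$ of $Y/s$ on this block obeys
$$
\|F'-P'\|_F^2\le2\langle Y/s-P',F'-P'\rangle\le2\big(\sqrt{2k}\,\|\xi\|_{\rm op}+\delta m\big)\|F'-P'\|_F.
$$
Clip $F'$ to $[-L,L]$ to obtain $F$. Then $\|F-P\|_F\le C\delta m$.

*Proximity.* Use the normalized inner product on rows indexed by $A_2$. For $i,i'\notin A_1\cup A_2$, put
$$
\pi(i,i')=\frac1m\sum_{l\in A_1}\big|\langle F_l,(Y_i-Y_{i'})/s\rangle\big|,\qquad
\pi^*(i,i')=\frac1m\sum_{l\in A_1}\big|\langle P_l,P_i-P_{i'}\rangle\big|.
$$
By (8) and Cauchy–Schwarz, $|\pi-\pi^*|\le C\delta$ uniformly. With $t=\rho_{ii'}$, we have $\pi^*\le Ct$.

Conversely, Lemma 2(b) and (9) give $\|P_i-P_{i'}\|^2\ge ct^2$. So one of $\langle P_i,P_i-P_{i'}\rangle$ and $\langle P_{i'},P_i-P_{i'}\rangle$ has modulus at least $ct^2/2$. The modulus stays above $ct^2/4$ when the first argument is replaced by $P_l$, for any $X_l$ within a small multiple of $t$ of the corresponding point. By (9), $\pi^*\ge ct^{d+2}$ whenever $t\ge\delta$.

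*Averaging.* Let $G$ consist of all vertices outside $A_1\cup A_2\cup A_3$. It is $\delta$-dense, because it contains $A_4$. For $i\in G$, let $\mathcal N(i)=\{l\in A_3:\pi(i,l)\le C\delta\}$. This set contains every vertex of $A_3$ within $\delta$ of $X_i$, and only vertices within $C\delta'$, where $\delta'=\delta^{1/(d+2)}$. The pairs in $A_3\times G$ are fresh, so (8) and (9) give
$$
\hat P_{ij}:=\frac1{|\mathcal N(i)|}\sum_{l\in\mathcal N(i)}\frac{Y_{lj}}s=P_{ij}+O(\delta')\qquad\text{for all }i,j\in G. \tag{14}
$$
So far the procedure has not used $p$.

Keep the pairs with $\hat P_{ij}\le p(10r)$. They include all pairs at distance at most $9r$, and on them $u^{-1}(\hat P_{ij})=\rho_{ij}+O(\delta')$. Lemma 4 gives all distances on $G$ to within $C\delta'$, which is at most $e_0$ for small $\delta$. ∎

### A.4 Proof of Theorem 1

If $sn\le C\log n$, the zero estimator suffices. Otherwise $n$ is large. Split the vertices into three nearly equal parts. Every pair avoids one part, so it suffices to estimate all distances outside a given part $A$.

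Let $e_t=2^{-t}e_0$ and $m_t=\lceil C_0N(e_t)\rceil$. Let $\tau\ge0$ be the largest integer with $\sum_{t<\tau}2m_t\le n/10$. Inside $A$, choose disjoint sets $A_1,\dots,A_4$ as in Proposition 3 and $V_0,\dots,V_{\tau-1}$ with $|V_t|=2m_t$. Let $V_\tau$ be the complement of $A$.

Proposition 3 gives error $e_0$ on $V_0$. For $t<\tau$, run one round with $W\cup R=V_t$ and $T=V_{t+1}$. Its pilot uses only pairs that meet earlier sets, so Proposition 2 applies. The final error is at most $e_\tau$.

Since $N(e/2)\ge2^{\min(1,d/\alpha)}N(e)$, we have $\tau\le C\log n$ and $\sum_{t\le\tau}m_t\le CN(e_\tau)$. Maximality of $\tau$ gives $N(e_\tau)\ge cn$. Therefore
$$
e_\tau\le C\big(\mathrm{Rate}(n)\vee(\log n/n)^{\alpha/d}\big)\le C\,\mathrm{Rate}(n),
$$
where the last step uses $\mathrm{Rate}(n)\ge n^{-\alpha/(\alpha+d)}$. The total failure probability is at most $n^{-2}$.

Each fit is a convex minimization over the intersection of a subspace and a cube, or a search over at most $n^d$ candidates. Lemma 4 takes time polynomial in $|G|\le n^d$. ∎

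### A.5 Proof of Theorem 2

**(a) Localization error.** Let $\delta=c_0\sqrt{\log n/(sn)}$ for a small constant $c_0$. Put $r'=r/\sqrt d$ and $k=\lfloor r'/(2\delta)\rfloor$. Fix $o\in M$, and let $\nu$ be the image under $\exp_o$ of the uniform law on $[0,2k\delta]\times[0,r']^{d-1}$. By Lebesgue differentiation, $\mu\ge c\,\mathrm{vol}\ge c'\nu$. We may thus draw each $X_i$ from $\nu$ with probability $c'$, and from a remainder law otherwise.

A draw from $\nu$ can be written as $\exp_o(w_i+(\sigma_i\delta,0,\dots,0))$. Here $w_i$ is uniform on alternate slabs of width $\delta$, and $\sigma_i$ is an independent fair bit. Let $I$ be the first $\lceil n^{1/4}\rceil$ indices drawn from $\nu$. Reveal all latent variables except $(\sigma_i)_{i\in I}$.

With probability $1-o(1)$, the set $I$ exists and the points outside $I$ meet every ball of radius $r_1$. The two candidates for $X_i$ are at a distance in $[\delta/2,2\delta]$. By Lemma 2(b), their distances to some revealed point differ by at least $c\delta$. An estimator with error below $c\delta/2$ therefore recovers every hidden bit.

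Replace the laws of the observations inside $I$ by their laws under $\sigma=0$. By (5), the divergence between the two models is at most $C|I|^2s\delta^2=o(1)$. By Pinsker's inequality, probabilities change by $o(1)$.

The modified model is a product of $|I|$ binary testing problems. Each has divergence at most $Cns\delta^2\le\frac18\log n$. A test between two equally likely laws errs with probability at least $\frac14\exp(-\mathrm{KL})$ (Tsybakov, 2009, Lemma 2.6). So all bits are recovered with probability at most
$$
\big(1-n^{-1/8}/4\big)^{|I|}+o(1)=o(1).
$$

**(b) Nonparametric error.** If $d\le2\alpha$, then $(sn^2)^{-\alpha/(2\alpha+d)}\le(sn)^{-1/2}$, and (a) applied to a flat torus suffices. Assume $d>2\alpha$.

*Construction.* Work on $\mathbb R^d/\mathbb Z^d$ with $\mu$ equal to Lebesgue measure, and write $x=(x_1,x')$. Let $1/h=\lceil(sn^2)^{1/(2\alpha+d)}\rceil$ and $\delta=c_0h^\alpha$.

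Tile the $x'$-torus by cubes $\Delta$ of side $h$. Let $\varphi_\Delta$ be a rescaled copy of a fixed smooth $[0,1]$-valued bump, supported in $\Delta$ and equal to one on $\frac12\Delta$. Let $\chi$ be a smooth $[0,1]$-valued function supported in $[0.1,0.2]$ and equal to one on $[0.12,0.18]$. For bits $\sigma=(\sigma_\Delta)$, use the metric
$$
\Big(1-\delta\chi(x_1)\sum_\Delta\sigma_\Delta\varphi_\Delta(x')\Big)^2|dx|^2.
$$
Each bit opens a shortcut along a thin tube.

The derivatives of the metric of orders $1,\dots,\alpha$ are at most $Cc_0$, and its Christoffel symbols are at most $Cc_0h$. For small $c_0$, a lifted geodesic of length at most $\sqrt d$, parametrized on $[0,1]$, stays within $h/10$ of its chord at each time. Its direction changes too little for it to close up in $\mathbb R^d$. So closed geodesics have length at least $1/2$, and Klingenberg's lemma gives injectivity radius at least $1/4$. All these manifolds belong to $\mathcal M(\alpha,L)$ for large $L$.

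*Effect of one bit.* Fix all bits except $\sigma_\Delta$, and let $\rho^0\ge\rho^1$ be the two resulting distances. Measuring a $\rho^1$-minimizing geodesic in the other metric gives
$$
0\le\rho^0-\rho^1\le C\delta\,\tau_\Delta,\qquad
\tau_\Delta(x,y)=\sum_v\int_0^1\mathbf 1\{x+tv\in[0.05,0.25]\times2\Delta\}\,dt. \tag{15}
$$
The sum is over the boundedly many $v$ with $|v|\le\sqrt d$ and $x+v=y$ modulo $\mathbb Z^d$.

If both $x+tv$ and $x+t'v$ lie in the tube, then $(t-t')v'$ is within $Ch$ of $\mathbb Z^{d-1}$. Integrating first in $x$ and then in $v$, and using $d\ge3$, we obtain
$$
\iint\tau_\Delta^2\,dx\,dy\le Ch^{d-1}\int_0^1\min(1,h/t)^{d-1}\,dt\le Ch^d. \tag{16}
$$
Now let $x_1$ be at distance at least $0.01$ from $[0.05,0.25]$. Only times $t\ge c$ contribute to (15). At those times $x+tv$ has bounded density when $v$ is uniform. Since $\tau_\Delta\le C$,
$$
\int\tau_\Delta(x,y)^2\,dy\le Ch^{d-1}. \tag{17}
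$$

*A hard pair.* Call a pair $i\le n/2<j$ *aligned* if, for some $\Delta$,
$$
X_i\in[0,0.04]\times\tfrac14\Delta\quad\text{and}\quad X_j\in[0.26,0.3]\times\tfrac14\Delta.
$$
Their $\rho^0$-minimizing geodesic stays within $h/10$ of the shortest chord, so it crosses $[0.12,0.18]\times\frac12\Delta$ lengthwise. Hence $\rho^0_{ij}-\rho^1_{ij}\ge0.06\,\delta$, whatever the other bits are.

The number of aligned pairs has mean $\Lambda\asymp n^2h^{d-1}\to\infty$ and variance at most $C(\Lambda+\Lambda^2/n)$. It exceeds $\Lambda/2$ with probability $1-o(1)$.

Put $H_\Delta=\sum_{k<l}\tau_\Delta(X_k,X_l)^2$. Given the positions of an aligned pair, (16) and (17) bound the mean of $H_\Delta$ by
$$
C(n^2h^d+nh^{d-1}+1)\le C_1n^2h^d.
$$
The expected number of aligned pairs with $H_\Delta>20C_1n^2h^d$ is thus at most $\Lambda/20$. By Markov's inequality, with probability at least $0.9-o(1)$, some aligned pair has $H_\Delta\le20C_1n^2h^d$. Select such a pair as a function of $X$.

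Give $\sigma$ the uniform prior, independently of $X$. Reveal $X$ and all bits except $\sigma_\Delta$. By (5) and (15), the two remaining laws have divergence at most $Cs\delta^2n^2h^d\le Cc_0^2$. For small $c_0$, every test errs with probability at least $0.4$. So the error on the selected pair is at least $0.03\,\delta$ with probability at least $0.36-o(1)$. ∎

### A.6 Proof of Theorem 3

We may assume that $\mathrm{Rate}(n)$ is below a small constant. As in A.4, it suffices to treat the vertices outside one third of the sample. In that third, choose disjoint sets $A_1,\dots,A_4,W,R$ of size $m=\lfloor n/20\rfloor$.

*Pilot.* The estimates (14) do not use $p$, and $\hat P_{ii}=p(0)+O(\delta')$. Apply Lemma 5 with the level $\hat P_{ii}+r/L$, for which $t_0\in[r/(2L^2),2r]$. This estimates $\rho/t_0$ to within $C\delta'$. Condition on $X$ and the data used so far, and rescale the metric by $1/t_0$. The assumptions persist with $L$ enlarged by a constant factor, and we redefine $r,r_1$ accordingly. Taking $\delta$ small, we have a pilot with arbitrarily small constant error.

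*Coordinates.* Form patches and frames as in Stage 1, with $\varepsilon$ a small constant. Replace $\rho$ by $p\circ\rho$ in the definitions of $\Phi_a$ and $D$. Lemma 2(a) holds for $p\circ\rho$ by the chain rule. On the pairs defining a chart, $p'(\rho)/p'(r)=1+O(\kappa)$, because $r\le L^{-2}$ and $r_1\le\kappa r$. The proof of Lemma 1 therefore applies to $\Phi_a/p'(r)$. In particular, $\Phi_a$ is $2L$-bi-Lipschitz, and $D$ has bounded derivatives up to order $\alpha$. We enlarge the radii $5\varepsilon$ and $20\varepsilon$ of Stage 1 to $5L\varepsilon$ and $20L^2\varepsilon$.

For vertices in $R$ and for target vertices, let $z_i^a$ be the count (7) of $Y/s$. By (8), it is within $\zeta:=C\,\mathrm{Rate}(n)$ of $\Phi_a(X_i)$, uniformly in $i$ and $a$.

*Distances.* Put $h=\zeta^{1/\alpha}$. Then $\zeta/h$ is small, $mh^d/\log n$ is large, and $\log n/(sm^2h^{2d})\le C\zeta^2$. So the sets $Q_{a,\Delta}$ exist as in A.2. Run the polynomial fits of Stage 4 with $\bar z=z$ and with the identity in place of $u$. Bound (12) now holds for each vertex separately. The Stage 4 argument thus estimates $p\circ\rho$ to within $C\zeta$ on all admissible virtual pairs, including all pairs at a distance in $[3r/4,9r]$.

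Apply Lemma 5 again, with the level $\hat P_{ij}$ of a pair whose pilot distance is within $\varepsilon$ of $0.9r$. Now $t_0\in[0.8r,r]$, and we obtain all virtual distances, up to a common scale, to within $C\zeta$. Divide by the largest of them. Finally, represent each target by the virtual point nearest to its count, in the chart of its nearest center. This moves it by at most $C\zeta$. ∎

## B. Technical lemmas

**Lemma 2** (Regularity and separation). *Fix $r\le1/(20L)$. The constants below may depend on $r$.*

*(a) On $\{r/8\le\rho\le12r\}$, the derivatives of $\rho$ of order at most $\alpha$ along unit-speed geodesics of $M\times M$ are bounded by $C$.*

*(b) If $r_1$ is a sufficiently small constant, then for all $x,x'\in M$ there is a ball of radius $r_1$ whose points $y$ satisfy*
$$
|p(\rho(x,y))-p(\rho(x',y))|\ge c\rho(x,x').
$$

*Proof.* (a) Let $v\mapsto(x(v),y(v))$ be such a geodesic. Let $\gamma(t,v)$, $t\in[0,1]$, be the minimizing geodesic from $x(v)$ to $y(v)$. Put $T=\partial_t\gamma$ and $J_k=\nabla_v^{k-1}\partial_v\gamma$.

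Differentiate the Jacobi equation $k-1$ times, using $\nabla_vT=\nabla_tJ_1$ and $[\nabla_v,\nabla_t]=\mathrm{Rm}(J_1,T)$. This gives
$$
\nabla_t^2J_k+\mathrm{Rm}(J_k,T)T=F_k.
$$
Here $F_1=0$, and $F_k$ is a universal polynomial in $T$, in $\nabla^i\mathrm{Rm}$ for $i\le k-1$, and in $J_i,\nabla_tJ_i$ for $i<k$. At $t=0,1$ we have $|J_1|\le1$, and $J_k=0$ for $k\ge2$.

In a parallel frame, the curvature coefficient has norm at most $144Lr^2\le1$. The Dirichlet Green operator on $[0,1]$ has norm $1/8$ on bounded functions. By induction, $J_k$ and $\nabla_tJ_k$ are bounded for $k\le\alpha-1$.

The first variation formula and the vanishing of $J_2$ at the endpoints give
$$
\frac{d^j}{dv^j}\frac{\rho^2}2=\big\langle J_1,\nabla_v^{j-1}T\big\rangle\Big|_{t=0}^{t=1}.
$$
For $2\le j\le\alpha$, the vector $\nabla_v^{j-1}T$ equals $\nabla_tJ_{j-1}$ plus a polynomial in quantities already bounded. Since $\rho\ge r/8$, the claim follows.

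(b) Suppose first that $\rho(x,x')\le3r_1$. Extend the geodesic from $x'$ through $x$ by length $r$, to a point $y_0$. Along the segment from $x'$ to $x$, the function $\rho(\cdot,y_0)$ has derivative $-1$. By the Hessian bound in (a), $\rho(\cdot,y)$ has derivative at most $-1/2$ there for every $y\in B(y_0,r_1)$. The lower Lipschitz bound on $p$ finishes this case.

Otherwise use $B(x,r_1)$. On this ball the difference is at least $p(2r_1)-p(r_1)\ge r_1/L$, while $\rho(x,x')\le L$. ∎

**Lemma 3** (Error of a fit). *Let $s\ge1/n$, and let $u$ have all slopes in $[1/L,L]$. Let $S$ be a fixed set of distinct pairs with $\mathbb EY_{ij}=s\,u(\theta^*_{ij})$ and $|\theta^*_{ij}|\le2L$. Let $\Theta\subset[-2L,2L]^S$ be fixed, and suppose that it has at most $n^k$ elements or lies in a subspace of dimension $k$, where $k\ge1$. With probability at least $1-n^{-10}$, the fit satisfies*
$$
\|\hat\theta-\theta^*\|_S\le C\Big(\inf_{\theta\in\Theta}\|\theta-\theta^*\|_S+\sigma\Big),\qquad\sigma^2=\frac{k\log n}{s|S|}.
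$$

*Proof.* The slope bounds give
$$
\frac1{2L}\|\theta-\theta^*\|_S^2\le\ell(\theta)-\ell(\theta^*)+\langle\xi,\theta-\theta^*\rangle_S\le\frac L2\|\theta-\theta^*\|_S^2.
$$
The set $\Theta$ has an $n^{-20}$-net in the maximum norm with at most $\exp(Ck\log n)$ elements. Apply (8) on this net with $x=Ck\log n$ to get
$$
|\langle\xi,\theta-\theta^*\rangle_S|\le C\big(\sigma\|\theta-\theta^*\|_S+\sigma^2\big).
$$
By Markov's inequality, the average of $|\xi_{ij}|$ is at most $Cn^{12}$ except with probability $n^{-11}$. Since $\sigma^2\ge n^{-2}$, the bound extends from the net to all of $\Theta$. Substitute it into $\ell(\hat\theta)\le\ell(\theta)+n^{-4}$ and solve the resulting quadratic inequality. ∎

**Lemma 4** (Completing the distances). *Let $t\in[c,3r]$, and let $\eta$ be below a small constant. Let $G$ be a finite $\eta$-dense family of points of $M$. Suppose we have estimates $\omega$, accurate to $\eta$, of the distances on a set $E$ of pairs. If $E$ includes all pairs at a distance in $[0.9t,5.1t]$, then all distances on $G$ can be computed to within $C\eta$ in time polynomial in $|G|$.*

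*Proof.* Let $\rho^+$ be the shortest-path distance on $E$ with edge weights $\omega+\eta$. Then $\rho^+\ge\rho$.

If $\rho(g,g')\ge t$, cut a minimizing geodesic into at most $L/t$ pieces with lengths in $[t,2t]$, and move the cut points to $G$. This shows $\rho^+\le\rho+C\eta$. If $\rho(g,g')<t$, extend the geodesic by length $t$ beyond $g'$. A two-edge path through a point near its end shows $\rho^+\le3t+C\eta<4t$.

So if $\rho^+(g,g')\ge4t$, we return $\rho^+(g,g')$. Otherwise $\rho(g,g')<4t$, and we return the maximum of $\omega(g,g'')-\omega(g',g'')$ over common neighbors $g''$. This is at most $\rho+2\eta$ by the triangle inequality. Taking $g''$ near the end of the same extension shows that it is at least $\rho-C\eta$. The extension is minimizing because $5t<1/L$. ∎

**Lemma 5** (Calibrating the link). *Let $G$ be a finite $\eta$-dense family, with $\eta$ below a small constant. Suppose we know the level $p(t_0)$ for an unknown $t_0\in[c,2r]$. Suppose also that we have estimates $K$ of $p\circ\rho$, accurate to $\eta$, on a set of pairs that includes all pairs at a distance in $[0.95t_0,8.5t_0]$. Then $\rho/t_0$ can be computed on $G$ to within $C\eta$, without knowing $p$, in time polynomial in $|G|$ and $1/\eta$.*

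*Proof.* Define $a\oplus b$ as the maximum of $K(x,z)$ over all triples with $K(x,y)\le a+3L\eta$ and $K(y,z)\le b+3L\eta$ for which the three values are available. For $t,t'\in[t_0,4.1t_0]$,
$$
p(t)\oplus p(t')=p(t+t')+O(\eta).
$$
The upper bound is the triangle inequality. The lower bound uses three points near a minimizing geodesic. In particular, two doublings give $p(4t_0)$ to within $C\eta$.

By linear programming, find a nondecreasing $C$-Lipschitz function $v$ with $v(p(t_0))=1$ and
$$
|v(a\oplus b)-v(a)-v(b)|\le C\eta
$$
for all $a,b$ on an $\eta$-grid between $p(t_0)$ and the estimate of $p(4t_0)$. The function $u^{-1}/t_0$ is feasible.

Put $\psi(t)=v(p(t))-t/t_0$. Then $\psi(t_0)=0$, and $|\psi(t+t')-\psi(t)-\psi(t')|\le C\eta$ for $t,t'\in[t_0,4t_0]$. Let $H=\sup_{[t_0,2t_0]}|\psi|$. For $t\in[t_0,2t_0]$, subtracting $t_0$ from $2t$ at most twice gives
$$
2|\psi(t)|\le|\psi(2t)|+C\eta\le H+C\eta.
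$$
Hence $H\le C\eta$, and by additivity $|\psi|\le C\eta$ on $[t_0,8t_0]$.

Keep the pairs with $v(K)\in[1.05,7]$. By monotonicity of $v$, their distances lie in $[t_0,8t_0]$, so on them $v(K)=\rho/t_0+O(\eta)$. They include all pairs at a distance in $[1.08t_0,6.12t_0]$. Apply Lemma 4 with $t=1.2t_0$, measuring lengths in units of $t_0$. ∎
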